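\documentclass[onecolumn,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{Vacuum spacetimes with a non-expanding and shear-free null geodesic congruence in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine locally all vacuum solutions of $f(R)$ gravity with $df/dR\neq0$ that admit a non-expanding and shear-free congruence of null geodesics along which the Ricci scalar varies. No symmetry is assumed, the congruence may twist, and both $f$ and the dimension $D\geq4$ are arbitrary. There are exactly three families. Two are twist-free and force $f(R)=\alpha|R-R_*|^{1/2}+\mathrm{const}$. The first is a warped product over a quasi-Einstein space, and the second is time dependent. The third family is twisting, exists only in even dimensions, and is given by Legendre functions. If the Ricci scalar is constant along the rays, the spacetime is degenerate Kundt, and this is the only possibility for polynomial $f$. As an application, we characterize the static and spherically symmetric solution of Guilabert, Calzada, Bargue\~no and Miret-Art\'es without assuming any Killing vector.
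\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Nariai spacetime has a counterpart with non-constant Ricci scalar in $f(R)$ gravity. It was found by Guilabert, Calzada, Bargue\~no and Miret-Art\'es \cite{GCBM} and, after a shift of the radial coordinate, it reads
\begin{equation}\label{GCBM}
ds^2=-p\,dt^2+\frac{dr^2}{p}+r_0^2\,d\Omega^2,\qquad p=p_0-\frac{r^2}{2r_0^2}+\mu\ln r,
\end{equation}
where $r_0$, $p_0$ and $\mu\neq0$ are constants. These authors showed that Eq.~\eqref{GCBM} and the Nariai metric exhaust the static and spherically symmetric vacuum solutions whose principal null directions do not expand. They also showed that Eq.~\eqref{GCBM} requires $f\propto|R-3/r_0^2|^{1/2}$.

The radial null geodesics of Eq.~\eqref{GCBM} have no expansion, shear or twist, so the metric belongs to the Kundt class \cite{Stephani,PZ}. In General Relativity (GR), a non-expanding and shear-free null geodesic congruence in vacuum cannot twist. Moreover, the metric is \emph{degenerate Kundt} \cite{CHPP}: in Kundt coordinates, $g_{ui}$ is at most linear and $g_{uu}$ at most quadratic in the affine parameter. The logarithm in Eq.~\eqref{GCBM} shows that the second property can fail in $f(R)$ gravity. We shall see that the first can fail too.

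Related work beyond GR has mostly started from a restricted form of the metric. Giacchini, Kol\'a\v{r}, Pravda and Pravdov\'a \cite{GKPP} studied static and spherically symmetric Kundt solutions of quadratic and six-derivative gravity, together with waves on them. Jizba and Lehe\v{c}kov\'a \cite{JL} classified several types of direct products in Weyl and pure quadratic gravity. Ortaggio, Vold\v{r}ich and Barrientos \cite{OVB} treated non-expanding waves on (anti-)de Sitter space, which have constant $R$, in several theories including $f(R)$. Particular static solutions of $f\propto\sqrt R$ \cite{GL} and Taub--NUT solutions of $f(R)$ gravity with expanding rays \cite{NUT} are also known. The square-root Lagrangian appears as well among the two-dimensional models solved by Schmidt \cite{Schmidt}.

This leads to the following question: which theories and which metrics are possible if we keep only one non-expanding and shear-free null geodesic congruence? In four dimensions such a congruence is automatically a principal null direction \cite{Stephani}.

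We answer this question, in every dimension $D\geq4$, for all solutions that are not degenerate Kundt. Without twist, the square-root Lagrangian is forced up to an additive constant, and the metric is given by Eq.~\eqref{A} or Eq.~\eqref{B}. With twist, the metric is given by Eq.~\eqref{C} and the theory by Eq.~\eqref{Cf}. The metric \eqref{GCBM} is the four-dimensional, unwarped, spherical member of the first family.

We use the standard description of a congruence through its space of rays, see \cite{FLT}. The almost K\"ahler--Einstein geometry that emerges in the twisting case is the one underlying the Einstein metrics of Taub--NUT type studied by Taghavi-Chabert \cite{TC} and, in the K\"ahler case, by Alekseevsky, Ganji, Schmalz and Spiro \cite{AGSS}.

Section~\ref{sec:fR} recalls the field equations. In Sec.~\ref{sec:sol} we write them in an adapted null frame, integrate them, and state the resulting classification with two consequences. Section~\ref{sec:final} discusses its scope. We use the mostly plus signature and the convention in which spheres have positive curvature, so our values of $R$ agree with those of \cite{GCBM}. All fields are smooth, and we write $m=D-2$.

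\section{$f(R)$ gravity}\label{sec:fR}

With $F=df/dR$, the action $\int d^Dx\sqrt{-g}\,f(R)$ gives the vacuum equations \cite{SF}
\begin{equation}
FR_{ab}-\tfrac12fg_{ab}-\nabla_a\nabla_bF+g_{ab}\Box F=0 .
\end{equation}
Every metric whose Ricci scalar equals a multiple zero of $f$ solves them. As in \cite{GCBM}, we leave this sector aside and assume $F\neq0$. Since a constant factor in $f$ is immaterial, we take $F>0$. Eliminating $\Box F$ with the trace gives the equivalent system
\begin{equation}\label{FE}
R_{ab}-\frac{\nabla_a\nabla_bF}{F}=\psi\,g_{ab},\qquad f=2F\,[R-(D-1)\psi].
\end{equation}

Two observations will be used below. First, where $dF\neq0$ we have $d^2f/dR^2\neq0$, so $R$ and $\psi$ are locally functions of $F$. Second, suppose that a metric with $dR\neq0$ and two functions $F$ and $\psi$ satisfy the first equation in \eqref{FE}. If the function $f$ defined by the second equation obeys $df=F\,dR$, then $f$ is locally a function of $R$ and the metric solves that theory.

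\section{Vacuum solutions with a non-expanding and shear-free congruence}\label{sec:sol}

Let $l$ generate an affinely parametrized null geodesic congruence, and put $\sigma=g(l,\cdot)$. Then $\sigma(l)=0$ and $\pounds_l\sigma=0$. Expansion and shear vanish exactly when $\pounds_lg$ vanishes on $l^\perp$. In that case the local space of rays inherits the 1-form $\sigma$ and a positive definite metric $h$ on $\ker\sigma$.

Choose an affine parameter $r$, so that $l=\partial_r$. A prime denotes $\partial_r$, and we call a quantity \emph{basic} if it does not depend on $r$. On the space of rays, take an orthonormal frame $Z_1,\dots,Z_m$ of $\ker\sigma$ and a vector field $T$ with $\sigma(T)=1$. Lift them to spacetime so that $Z_ir=Tr=0$. Their commutators have basic coefficients,
\begin{equation}
[Z_i,Z_j]=-2\omega_{ij}T+c_{ijk}Z_k,\qquad [T,Z_i]=-\beta_iT-K_{ij}Z_j .
\end{equation}
Repeated indices are summed. The antisymmetric matrix $\omega$ is the twist. We make $K$ symmetric by rotating the frame along $T$.

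With $W_i=g(T,Z_i)$ and $H=\frac12g(T,T)$, the vectors
\begin{equation}
l,\qquad n=T-Hl,\qquad e_i=Z_i-W_il
\end{equation}
form a null frame with $g(l,n)=1$ and $g(e_i,e_j)=\delta_{ij}$. We have $[e_i,e_j]=-2\omega_{ij}n+c_{ijk}e_k+S_{ij}l$, where
\begin{equation}
S_{ij}=-2H\omega_{ij}+c_{ijk}W_k-Z_iW_j+Z_jW_i+\Sigma_{ij},\qquad \Sigma_{ij}=W_iW_j'-W_jW_i' .
\end{equation}
Define $\tau_i=\frac12(W_i'+\beta_i)$, $\zeta_i=g([n,e_i],n)$, $N=K-\frac12S$ and $\Gamma_{ijk}=\frac12(c_{ijk}-c_{jki}+c_{kij})$. The Koszul formula gives
\begin{equation}\label{conn}
\begin{aligned}
\nabla_ll&=0, & \nabla_le_i&=\omega_{ij}e_j-\tau_il, & \nabla_ln&=\tau_ie_i,\\
\nabla_il&=\omega_{ij}e_j+(\tau_i-\beta_i)l,\quad & \nabla_ie_j&=\Gamma_{ijk}e_k-\omega_{ij}n-N_{ij}l,\quad & \nabla_in&=N_{ij}e_j-(\tau_i-\beta_i)n,\\
\nabla_nl&=\tau_ie_i+H'l, & \nabla_ne_i&=-\tfrac12S_{ij}e_j-\tau_in+\zeta_il, & \nabla_nn&=-H'n-\zeta_ie_i .
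\end{aligned}
\end{equation}
We write $\bar\nabla_i$ for the covariant derivative along $Z_i$ with coefficients $\Gamma_{ijk}$, and $\bar\Delta=\bar\nabla_i\bar\nabla_i$.

The Ricci tensor follows from the identity $\Ric(X,Y)=\dv(\nabla_XY)-X(\dv Y)-\tr(\nabla X\circ\nabla Y)$, with $\dv l=0$, $\dv e_i=\Gamma_{kik}-2\tau_i$ and $\dv n=\tr K-H'$. We obtain
\begin{subequations}\label{Ricci}
\begin{align}
R_{ll}&=\omega_{ij}\omega_{ij}\equiv\nu^2,\\
R_{li}&=\tfrac12W_i''-\omega_{ij}(2W_j'+\beta_j)+\bar\nabla_j\omega_{ij},\\
R_{ln}&=H''+e_i\tau_i+\tau_i(\Gamma_{kik}-2\tau_i)+\tfrac12\tr(\omega S),\\
R_{ij}&=\rho_{ij}+2e_{(i}\tau_{j)}-2\Gamma_{(ij)k}\tau_k-2\tau_i\tau_j-(\omega S+S\omega)_{ij}.
\end{align}
\end{subequations}
The basic matrix $\rho_{ij}$ is the symmetric part of
\[
Z_k\Gamma_{ijk}-Z_i\Gamma_{kjk}+\Gamma_{ijk}\Gamma_{sks}-\Gamma_{kis}\Gamma_{sjk}+2(\omega K)_{ij}.
\]
If $\omega=0$, it is the Ricci tensor of $h$ on the leaves of $\ker\sigma$. If $K=0$ and $\beta=0$, it is the Ricci tensor of $h$ on the quotient by $T$.

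The $ll$ component of Eq.~\eqref{FE} is
\begin{equation}\label{ll}
F''=\nu^2F .
\end{equation}
We are free to rescale $l$ and to shift $r$ by basic functions. Hence every point of an open dense set has a neighborhood on which $F=wE(r)$, with $w>0$ basic, and one of the following cases holds.
\begin{itemize}
\item Case \texttt{I}: $F'\equiv0$. Then $\omega=0$ by Eq.~\eqref{ll}. We take $\sigma=du$ and $E=1$.
\item Case \texttt{II}: $F'\neq0$ and $\omega\equiv0$. First arrange $\sigma=du$ and $F=r/w$. Replacing $l$ by $w^2l$ and $r$ by $r/w^2$ then gives $\sigma=w^2du$ and $E=r>0$.
\item Case \texttt{III}: $F'\neq0$ and $\omega\neq0$. Scale $l$ so that $\nu=\sqrt m$ and $F'>0$. Where the sign $\epsilon\in\{0,\pm1\}$ of the basic function $F'^2-\nu^2F^2$ is locally constant, a shift of $r$ gives $E=e^{\nu r}-\epsilon e^{-\nu r}$. If $\epsilon=0$, we use the shift to set $w=1$.
\end{itemize}

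Put $\chi=E'/E$, so that $\chi'=\nu^2-\chi^2$. Put also $b_i=Z_i\ln w$ and $y_i=e_i\ln F=b_i-\chi W_i$. By Eq.~\eqref{conn},
\begin{subequations}\label{Hess}
\begin{align}
F^{-1}(\nabla^2F)_{li}&=y_i'+\chi y_i-\omega_{ij}y_j+\chi\tau_i,\\
F^{-1}(\nabla^2F)_{ln}&=\chi\,T\ln w-\chi H'-\nu^2H-\tau_iy_i,\\
F^{-1}(\nabla^2F)_{ij}&=e_{(i}y_{j)}+y_iy_j-\Gamma_{(ij)k}y_k+\chi K_{ij},
\end{align}
\end{subequations}
where $\nabla^2$ denotes the Hessian. The $li$ field equation is therefore linear in $W$:
\begin{equation}\label{li}
W''+(\chi-4\omega)W'+2(\nu^2-\chi\omega)W=\chi(2b+\beta)+2\omega(\beta-b)-2\bar\nabla\!\cdot\omega ,
\end{equation}
where $(\bar\nabla\!\cdot\omega)_i=\bar\nabla_j\omega_{ij}$. Eliminating $\psi$ between the $ln$ and $ij$ equations gives
\begin{equation}\label{master}
(H''+\chi H'+2\nu^2H)\,\delta_{ij}-4H(\omega^2)_{ij}+\mathcal Q_{ij}=\mathcal R_{ij}.
\end{equation}
Here
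\begin{align}
\mathcal Q_{ij}={}&W_{(i}\left(W''+\chi W'+\nu^2W\right)_{j)}+\tfrac12W_i'W_j'+(\omega\Sigma+\Sigma\omega)_{ij}\nonumber\\
&-\tfrac12\left[W\cdot(W''+\chi W')+W'\cdot W'-\tr(\omega\Sigma)\right]\delta_{ij}
\end{align}
collects the terms quadratic in $W$. All we need to know about $\mathcal R_{ij}$ is that it is a linear combination, with basic coefficients, of the components of
\begin{equation}\label{rest}
1,\quad W,\quad W',\quad Z_kW,\quad Z_kW',\quad \chi,\quad \chi W,\quad \chi Z_kW .
\end{equation}

The remaining components are needed only when $W=0$ and $\beta=0$. We use the notation $H_i=Z_iH$, and likewise for other scalars. Then $\tau=0$, $\zeta_i=H_i$ and $N=K+H\omega$, and the same identity gives
\begin{equation}\label{Ricci0}
\begin{aligned}
R_{ln}&=H''+\nu^2H,\qquad R_{ij}=\rho_{ij}+4H(\omega^2)_{ij},\\
R_{ni}&=H_i'+2\omega_{ij}H_j+H\bar\nabla_j\omega_{ij}+\bar\nabla_jK_{ij}-Z_i\tr K,\\
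R_{nn}&=\nu^2H^2-\bar\Delta H-H'\tr K-T(\tr K)-\tr (K^2).
\end{aligned}
\end{equation}
Under the same conditions $(\nabla^2E)_{ll}=E''$, $(\nabla^2E)_{li}=0$ and
\begin{equation}\label{Hess0}
\begin{aligned}
(\nabla^2E)_{ln}&=-H'E'-HE'',\qquad & (\nabla^2E)_{ij}&=E'K_{ij},\\
(\nabla^2E)_{ni}&=-E'H_i, & (\nabla^2E)_{nn}&=H^2E''-E'\,TH .
\end{aligned}
\end{equation}

\subsection{Ricci scalar non-constant along the rays}

In cases \texttt{II} and \texttt{III} we have $F'\neq0$, and hence $R'\neq0$. The main step is to show that no $r$-dependent solution of Eq.~\eqref{li} is compatible with Eq.~\eqref{master}.

\begin{lemma}
In cases \texttt{II} and \texttt{III}, $W'=0$.
\end{lemma}

\begin{proof}
Fix a ray. Along it, $W$, $Z_kW$ and $H$ satisfy linear ordinary differential equations. These are, successively, Eq.~\eqref{li}, its $Z_k$ derivative, and the trace of Eq.~\eqref{master}. The three functions therefore continue analytically along every path in the complex $r$ plane that avoids the zeros of $E$, and Eq.~\eqref{master} remains valid. No analyticity of the metric is assumed here. In the rest of the proof the dot product is complex bilinear.

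\emph{Step 1: $W$ is regular at the zeros of $E$.} Let $r_*$ be a zero and $s=r-r_*$, so that $\chi=1/s+O(s)$. After diagonalizing $\omega$, each component of Eq.~\eqref{li} has a regular singular point at $s=0$, with double exponent $0$ and a source with at most a simple pole. Thus $W=U(s)+\tilde U(s)\ln s$ with $U$ and $\tilde U$ holomorphic, and $\tilde U$ vanishes identically if $C=\tilde U(0)$ vanishes.

As $s\to0$ with bounded argument, $W=O(\ln s)$ and $W'=C/s+O(\ln s)$. Both $W''+\chi W'$ and $\Sigma$ are $O(s^{-1}\ln s)$. The equation for $Z_kW$ has the same homogeneous part as Eq.~\eqref{li} and a source $O(s^{-1}\ln s)$. Variation of constants gives $Z_kW=O(\ln s)$ and $Z_kW'=O(s^{-1})$. The equation for $H$ also has double exponent $0$, and its source is $O(s^{-2})$, so $H=O(\ln^2s)$. In view of the list \eqref{rest}, the trace-free part of Eq.~\eqref{master} becomes
\begin{equation}
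\frac{1}{2s^2}\Bigl(C_iC_j-\frac{C\cdot C}{m}\,\delta_{ij}\Bigr)=O(s^{-1}\ln^2s).
\end{equation}
A matrix of rank one is not a multiple of the identity when $m\geq2$. Hence $C=0$.

In case \texttt{II}, $\sigma=w^2du$ implies $\beta=-2b$. Equation \eqref{li} reduces to $(rW')'=0$, so $W'=C/r=0$. It remains to treat case \texttt{III}.

\emph{Step 2: $W$ does not oscillate as $r\to\infty$.} Put $x=e^{-2\nu r}$, so that $\chi=\nu(1+\epsilon x)/(1-\epsilon x)$. On the eigenspace of $\omega$ with eigenvalue $i\lambda$, Eq.~\eqref{li} takes the form
\begin{equation}\label{rec}
P_+(\partial_r)W-\epsilon xP_-(\partial_r)W=A_0+\epsilon xA_1,\qquad
P_\pm(q)=(q-2i\lambda)^2\pm\nu(q-2i\lambda)+4\lambda^2+2\nu^2,
\end{equation}
with $A_0$ and $A_1$ independent of $r$. The roots of $P_+$ are
\begin{equation}
q=-\frac\nu2+i\Bigl(2\lambda\pm\sqrt{4\lambda^2+\tfrac74\nu^2}\Bigr),
\end{equation}
and those of $P_-$ are obtained by adding $\nu$. None of them is real. Each root determines $\lambda$, because $(\operatorname{Im}q)^2-4\lambda\operatorname{Im}q=7\nu^2/4$. Frobenius theory at $x=0$ gives
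\begin{equation}\label{exp}
W=U_0(x)+\sum_qe^{qr}U_q(x),
\end{equation}
where all the $U$'s are holomorphic for $|x|<1$. For each $q$ that occurs, $U_q(0)$ is a non-zero eigenvector of $\omega$.

Similarly, $Z_kW$ and $\mathcal R$ are finite sums of terms $r^je^{\tilde qr}$ times holomorphic functions of $x$, with $\operatorname{Re}\tilde q\in\{0,-\nu/2\}$. The exponents of the homogeneous equation for $H$ solve $\tilde q^2+\nu\tilde q+2\nu^2+4=0$, so they also have real part $-\nu/2$. Thus $H$ has the same form, plus non-resonant terms with $\operatorname{Re}\tilde q=-\nu$ produced by $\mathcal Q$.

Suppose that the sum in Eq.~\eqref{exp} is not empty. Take the $q$ in it with largest imaginary part. Put $C=U_q(0)$, and let $\eta$ be the coefficient of $e^{2qr}$ in $H$. In $\mathcal Q$, the exponential $e^{2qr}$ arises only from the product of $Ce^{qr}$ with itself, which contributes nothing to $\Sigma$. It does not occur in $\mathcal R$. Its coefficient in Eq.~\eqref{master} gives
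\begin{equation}\label{top}
\eta\left[(4q^2+2\nu q+2\nu^2)\mathbf 1-4\omega^2\right]+\left(\tfrac32q^2+\nu q+\nu^2\right)C\otimes C-\left(q^2+\tfrac12\nu q\right)(C\cdot C)\mathbf 1=0 .
\end{equation}
The coefficient of $C\otimes C$ is not zero, since its roots have real part $-\nu/3$.

If $\lambda\neq0$, then $\bar C$ is an eigenvector of $\omega^2$ linearly independent of $C$. Apply Eq.~\eqref{top} to $\bar C$. The component along $C$ gives $C\cdot\bar C=0$, a contradiction.

If $\lambda=0$, then $q^2+\nu q+2\nu^2=0$, and the last two polynomials in Eq.~\eqref{top} are equal. Applying Eq.~\eqref{top} to $C$ gives $\eta(q+3\nu)=0$, so $\eta=0$. Then $C\otimes C=(C\cdot C)\mathbf 1$, again a contradiction. Therefore $W=U_0(x)$.

\emph{Step 3: $U_0$ is constant.} For $\epsilon=0$ this is immediate from Eq.~\eqref{rec}. For $\epsilon\neq0$, the Taylor coefficients $a_j$ of any eigencomponent of $U_0$ satisfy
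\begin{equation}
P_+(-2\nu j)\,a_j=\epsilon P_-\bigl(-2\nu(j-1)\bigr)\,a_{j-1},\qquad j\geq2 .
\end{equation}
If $a_1\neq0$, all later coefficients are non-zero and $a_j/a_{j-1}\to\epsilon$. The radius of convergence is then exactly one. However, the only singular point of the equation on the unit circle is $x=\epsilon$, where $W$ is regular by Step 1. Hence $a_j=0$ for all $j\geq1$.
\end{proof}

Since $W$ is basic, we may replace $T$ by $T-W_iZ_i$ and assume $W=0$.

\subsubsection{Twist-free solutions}

Consider case \texttt{II}. Take coordinates $(u,x^i)$ on the space of rays with $T=\partial_u$, and put $z=1/w$. After renaming $w^2H$ as $H$,
\begin{equation}\label{conf}
g=z^{-2}\hat g,\qquad \hat g=2\,du\,(dr+H\,du)+\gamma,\qquad F=r/z,
\end{equation}
where $z$ and the transverse metric $\gamma=z^2h$ depend on $(u,x^i)$. Equations \eqref{Ricci0} and \eqref{Hess0} apply to $\hat g$, with $\omega=0$, $K=\frac12\partial_u\gamma$ and $E=r$. In this derivation, frame components and barred operators refer to $\hat g$ and $\gamma$. The conformal transformation rules turn Eq.~\eqref{FE} into
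\begin{equation}\label{FEhat}
\widehat{\Ric}+(D-1)\frac{\hat\nabla^2z}{z}-\frac{\hat\nabla^2r}{r}=X\hat g,\qquad
X=\frac{\psi-z\bar\Delta z+Dz_iz_i}{z^2}-\frac{z_u}{rz}.
\end{equation}
By Eq.~\eqref{conn}, the only non-zero components of $\hat\nabla^2z$ are
\begin{equation}
(\hat\nabla^2z)_{ij}=\bar\nabla_i\bar\nabla_jz,\qquad
(\hat\nabla^2z)_{ni}=Z_iz_u-K_{ij}z_j,\qquad
(\hat\nabla^2z)_{nn}=z_{uu}+H'z_u+H_iz_i .
\end{equation}

The left side of the $ij$ equation is a basic tensor minus $K/r$. Both parts must be pure trace, so
\begin{equation}\label{ij}
\Ric(\gamma)+(D-1)\frac{\bar\nabla^2z}{z}=\kappa\gamma,\qquad K=\theta\gamma,\qquad X=\kappa-\frac\theta r,
\end{equation}
with $\kappa$ and $\theta$ basic. Comparing the two expressions for $X$ gives
\begin{equation}\label{kc}
\psi=k+\frac cF,\qquad k=\kappa z^2+z\bar\Delta z-Dz_iz_i,\qquad c=z_u-\theta z .
\end{equation}
Now $\psi$ depends only on $F$, and $(F,u,x^i)$ are coordinates. Hence $k$ and $c$ are constants.

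The $ln$ equation is $H''+H'/r=\kappa-\theta/r$. Its solution is
\begin{equation}\label{H}
H=\tfrac14\kappa r^2-\theta r-\tfrac12\mu\ln r+H_0,
\end{equation}
with $\mu$ and $H_0$ basic. Up to a basic term, $R=2z^2H''$, so $R-\mu/F^2$ is basic. Since $R'\neq0$, we have $\mu\neq0$.

Using $z_u=\theta z+c$, the $ni$ and $nn$ equations become
\begin{gather}
H_i'+\frac{H_i}r+2\theta_i=0,\label{ni}\\
\Theta\,(H'+\theta)-\bar\Delta H+(D-1)\frac{z_iH_i}{z}+\theta_u+\frac{H_u}{r}=0,\qquad \Theta\equiv\theta+(D-1)\frac cz .\label{nn}
\end{gather}
Substitute Eq.~\eqref{H}. Equation \eqref{ni} says that $\kappa$, $\mu$ and $H_0$ depend only on $u$. In Eq.~\eqref{nn}, the coefficients of $r^{-1}\ln r$, $r^{-1}$ and $r$ give
\begin{equation}\label{nn2}
\mu_u=0,\qquad 2\,\partial_uH_0=\mu\Theta,\qquad \kappa_u+2\kappa\Theta+4\bar\Delta\theta-4(D-1)\frac{z_i\theta_i}{z}=0 .
\end{equation}

For any function $s(u)>0$, the form \eqref{conf} is preserved by
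\begin{equation}\label{gauge}
d\tilde u=s\,du,\quad \tilde r=sr,\quad \tilde z=sz,\quad \tilde\gamma=s^2\gamma,\quad \tilde H=H-r\,s_u/s .
\end{equation}
This adds $\frac12\mu\ln s$ to $H_0$. As $\mu\neq0$, we can make $H_0$ constant, and then $\Theta=0$. Two possibilities remain.

\medskip
\emph{Family} \texttt{A} ($c=0$). Here $\theta=0$, and $z$, $\gamma$ and $\kappa$ are independent of $u$. Returning to $w$ and $h$, we find
\begin{equation}\label{A}
g=w^2\left(2\,du\,dr-p\,du^2\right)+h,\qquad p=p_0-\tfrac12\kappa r^2+\mu\ln r,\qquad F=wr .
\end{equation}
In terms of the Riemannian metric $h$ and the positive function $w$, Eqs.~\eqref{ij} and \eqref{kc} read
\begin{equation}\label{QE}
\Ric(h)-\frac3w\nabla_h^2w=kh,\qquad \kappa=w\Delta_hw+2|dw|_h^2+kw^2 .
\end{equation}
The first is the quasi-Einstein equation with parameter $3$. On a connected manifold it implies that the expression for $\kappa$ is constant \cite{KK}.

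Conversely, for any solution of Eq.~\eqref{QE} and any $\mu\neq0$, all components of Eq.~\eqref{FEhat} hold with $\psi=k$. The warped product formula gives $R=(D-1)k+\mu/F^2$. Then $f=2\mu/F$, which satisfies $df=F\,dR$.

The metric \eqref{A} is static where $p>0$, with $dt=du-dr/p$, and it has a curvature singularity at $r=0$. For $D=4$, Eq.~\eqref{QE} can be solved completely. If $w$ is constant, $h$ has constant curvature $k$. Where $dw\neq0$, the Hessian of $w$ is pure trace, so $h=dw^2/Q(w)+Q(w)\,d\varphi^2$. Equations \eqref{QE} then hold if and only if
\begin{equation}
Q(w)=\frac\kappa2-\frac{k}{4}w^2+\frac{Q_0}{w^2},\qquad Q_0=\mathrm{const}.
\end{equation}

\medskip
\emph{Family} \texttt{B} ($c\neq0$). Now $\theta=-(m+1)c/z$ and $z_u=-mc$. Hence $z=z_0(x)-mcu$ and $\gamma=z^{2a}h_0(x)$, where $a=(m+1)/m$. By the first equation in \eqref{ij}, the tensor
\begin{equation}
\Ric(h_0)+\frac{2a}{z}\nabla^2_{h_0}z_0-\frac{a(5m+2)}{m\,z^2}\,dz_0\otimes dz_0
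\end{equation}
is pure trace. At fixed $x$ it depends on $u$ only through $z$, which varies with $u$. Therefore $dz_0\otimes dz_0$ is pure trace, and $z_0$ is constant.

Equations \eqref{nn2} and \eqref{kc} now give $\kappa_u=0$ and $k=\kappa z^2$. Thus $\kappa=k=0$, and $h_0$ is Ricci-flat. Applying Eq.~\eqref{gauge} with $s=1/z$, shifting the new $u$ and rescaling $h_0$ by a constant, we obtain
\begin{equation}\label{B}
g=2\,du\,dr-p\,du^2+e^{-2cu}h_0,\qquad p=\mu(\ln r-mcu)-2cr,\qquad F=r .
\end{equation}
Conversely, for any Ricci-flat $h_0$ this metric satisfies Eqs.~\eqref{ij}--\eqref{nn}, with $z=1$, $\theta=-c$ and $\Theta=mc$. It has $R=\mu/r^2$ and $\psi=c/r$. Then $f=2\mu/r-2(D-1)c$, which satisfies $df=F\,dR$.

A Killing vector of Eq.~\eqref{B} preserves $R$, hence $r$. It then preserves $|dr|^2=p$, hence $u$. So every non-zero Killing vector is spacelike. For flat $h_0$, this is a plane symmetric vacuum solution that is nowhere stationary.

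\medskip
The theories of both families are given by the single formula
\begin{equation}\label{sqrt}
f(R)=\alpha\,\bigl|R-(D-1)k\bigr|^{1/2}-2(D-1)c,\qquad kc=0,
\end{equation}
where $\alpha=-\operatorname{sgn}(\mu)\sqrt{8|\mu|}$.

\subsubsection{Twisting solutions}

Consider case \texttt{III}, with $W=0$. The right side of Eq.~\eqref{master} is then a combination of $1$ and $\chi$ with basic coefficients. Also, $R=2H''-2\nu^2H$ up to a basic term, by Eq.~\eqref{Ricci}.

Suppose that $\omega^2$ is not pure trace on some ray. The trace-free part of Eq.~\eqref{master} gives $H=a_0+a_1\chi$ there, with constants $a_0$ and $a_1$. If $\epsilon=0$, then $\chi$ is constant, and so is $H$. If $\epsilon\neq0$, the identity $\chi''+\chi\chi'=\chi^3-\nu^2\chi$ and the trace of Eq.~\eqref{master} force $a_1=0$. In both cases $R'=0$, a contradiction. Since $\nu^2=m$, we conclude that
\begin{equation}\label{J}
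\omega^2=-\mathbf 1 .
\end{equation}
In particular, $D$ is even and $\sigma$ is a contact form.

We now choose $T$ again, as the Reeb field of $\sigma$. Then $\beta=0$, and $W$ is still basic. The identity $d^2\sigma=0$ gives $\bar\nabla_{[i}\omega_{jk]}=0$. Contracting with $\omega_{jk}$ and using Eq.~\eqref{J} yields $\bar\nabla\!\cdot\omega=0$. Thus Eq.~\eqref{li} reduces to
\begin{equation}
\nu^2W+\omega b=\chi\,(\omega W+b).
\end{equation}
If $\epsilon=0$, then $b=0$ and $\chi=\nu$, so $W=0$. If $\epsilon\neq0$, both $\nu^2W+\omega b$ and $\omega W+b$ vanish. This gives $(\nu^2+1)W=0$, so again $W=b=0$. The fields $Z_i$ and their commutators span the tangent space of the space of rays, so $w$ is constant. We set $w=1$ by rescaling $f$.

Consequently $F=E(r)$, $\psi$ depends only on $r$, and Eqs.~\eqref{Ricci0} and \eqref{Hess0} apply to $g$. The Reeb field preserves $\sigma\wedge(d\sigma)^{m/2}$. By Eq.~\eqref{J}, this form is a constant multiple of $\sigma\wedge\mathrm{vol}_h$, and hence $\tr K=0$. The $ij$ and $ln$ equations are
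\begin{equation}\label{tw}
\rho_{ij}-\chi K_{ij}=(\psi+4H)\,\delta_{ij},\qquad H''+\chi H'+2mH=\psi .
\end{equation}
The trace of the first gives $4H=k-\psi(r)$, where $k=\tr\rho/m$ is basic. The second then expresses $k$ as a function of $r$ alone. So $k$ is constant and $H=H(r)$. The $nn$ equation now reduces to $\tr(K^2)=0$, that is, $K=0$. The $ni$ equation holds identically.

It follows that $h$ and the closed 2-form $\Omega=\frac12d\sigma$ descend to the quotient by $T$. By Eq.~\eqref{J}, they define an almost K\"ahler structure there. By Eq.~\eqref{tw}, $\Ric(h)=kh$. Writing $p=-2H$, we arrive at the last family.

\medskip
\emph{Family} \texttt{C}. For an almost K\"ahler--Einstein structure $(h,\Omega)$ with $\Ric(h)=kh$, and a local 1-form $\mathcal A$ with $d\mathcal A=2\Omega$,
\begin{equation}\label{C}
g=2(du+\mathcal A)\,dr-p\,(du+\mathcal A)^2+h,\qquad p=V(r)-\frac kD,\qquad F=e^{\nu r}-\epsilon e^{-\nu r}.
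\end{equation}
Here $\nu=\sqrt{D-2}$ and $V$ is a non-zero solution of
\begin{equation}\label{V}
V''+\chi V'+2DV=0 .
\end{equation}
Since $\psi=k+2p$ and $R=-p''+mp+mk$, the theory is given parametrically by
\begin{equation}\label{Cf}
R=\frac{(D-1)(D-2)}{D}\,k+\chi V'+(3D-2)V,\qquad f=2F\,(\chi V'+DV).
\end{equation}

Conversely, Eqs.~\eqref{Ricci}, \eqref{Ricci0} and \eqref{Hess0} show that every metric \eqref{C} satisfies the first equation in \eqref{FE}. Differentiating Eq.~\eqref{Cf} and using Eq.~\eqref{V} gives
\begin{equation}
R'=2(2D-2-\chi^2)V'-2D\chi V=\frac1F\frac{df}{dr}.
\end{equation}
Thus we obtain a solution on every interval where $F>0$ and $R'\neq0$.

Equation \eqref{V} can be solved in closed form. Put
\begin{equation}
\xi=\sqrt{\frac{7D+2}{4(D-2)}} .
\end{equation}
For $\epsilon=0$, the solution is $V=V_0e^{-\nu r/2}\cos(\xi\nu r+\phi_0)$. For $\epsilon=1$ and $\epsilon=-1$, Eq.~\eqref{V} is Legendre's equation of degree $-\frac12+i\xi$ in the variable $\cosh\nu r$ and $i\sinh\nu r$, respectively. In all three cases, with $q=\nu(-\frac12+i\xi)$ and some complex constant $V_1\neq0$,
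\begin{equation}\label{osc}
R=R_\infty+\operatorname{Re}\left[V_1(\nu q+3D-2)e^{qr}\right]+O(e^{-5\nu r/2})\qquad(r\to\infty),
\end{equation}
where $R_\infty=(D-1)(D-2)k/D$. In particular $R$ is not constant, so the zeros of $R'$ are isolated.

For $D=4$, the base is a surface of constant curvature $k$. If $k=1/r_0^2$, we can take $\mathcal A=2r_0^2\cos\vartheta\,d\varphi$. Then Eq.~\eqref{C} is a metric of NUT type whose spheres have constant radius.

\subsection{Ricci scalar constant along the rays}

In case \texttt{I} we have $R'=0$. Indeed, if $R'\neq0$ at a point, then $F'\equiv0$ forces $f$ to be linear on the nearby values of $R$. The metric is then Einstein there and $R$ is constant, a contradiction.

Hence $\psi'=0$. Since $\omega$, $\beta$ and $\chi$ vanish, Eq.~\eqref{li} gives $W''=0$, so $\tau_i$ is basic. By Eqs.~\eqref{Ricci} and \eqref{Hess}, the $ln$ equation then says that $H''$ is basic. Therefore
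\begin{equation}
W_i''=0,\qquad H'''=0 .
\end{equation}
With $\sigma=du$, these conditions characterize the degenerate Kundt metrics \cite{CHPP}. The Nariai spacetime belongs to this case.

\subsection{Classification and consequences}

We have proved the following result.

\begin{theorem}
Let $(M,g)$ be a vacuum solution of $f(R)$ gravity in dimension $D\geq4$, with $F\neq0$. Suppose that it admits a non-expanding and shear-free null geodesic congruence generated by $l$. Then every point of an open dense subset of $M$ has a neighborhood on which exactly one of the following holds, up to a constant factor in $f$.
\begin{enumerate}
\item $l(R)=0$, the congruence is twist-free and $g$ is degenerate Kundt.
\item $g$ is given by Eqs.~\eqref{A} and \eqref{QE} with $\mu\neq0$, and $f$ by Eq.~\eqref{sqrt} with $c=0$.
\item $g$ is given by Eq.~\eqref{B} with $\mu c\neq0$ and $h_0$ Ricci-flat, and $f$ by Eq.~\eqref{sqrt} with $k=0$.
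\item $D$ is even, the congruence twists, $g$ is given by Eqs.~\eqref{C} and \eqref{V} with $V\not\equiv0$, and $f$ by Eq.~\eqref{Cf}.
\end{enumerate}
In the last three cases $l\propto\partial_r$, and the formula for $f$ holds on the range of $R$. Conversely, every metric in these three cases solves the corresponding theory wherever $F>0$ and $\partial_rR\neq0$.
\end{theorem}

The first consequence is that the two properties of GR recalled in Sec.~\ref{sec:intro} persist in many common models, including $f=R-2\Lambda+\alpha R^2$.

\begin{corollary}
Let $f$ be an algebraic function of $R$, for instance a polynomial, or a real power of $|R|$. Suppose that on no interval is it a multiple of a function \eqref{sqrt}. Then in any vacuum solution with $F\neq0$, every non-expanding and shear-free null geodesic congruence is twist-free, $R$ is constant along it, and the metric is degenerate Kundt.
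\end{corollary}

\begin{proof}
The conclusions are closed conditions, so it suffices to exclude family \texttt{C}. If $f$ is algebraic, so is $F$, and $P(R,F)=0$ for some non-zero polynomial $P$. As $R$ is not constant, we may assume that $R-R_\infty$ does not divide $P$. By analyticity, $P(R(r),F(r))=0$ for all large $r$. By Eq.~\eqref{osc}, $R=R_\infty$ for infinitely many values of $F$. Hence $P(R_\infty,\cdot)\equiv0$, a contradiction. If $f$ is a non-linear power, then $R(r)$ is a multiple of a power of $F(r)$. It is therefore monotonic for large $r$, which again contradicts Eq.~\eqref{osc}.
\end{proof}

The second consequence replaces the symmetry assumptions of \cite{GCBM} by a topological one. By a wave front we mean a spacelike surface orthogonal to $l$.

\begin{corollary}
Let $(M,g)$ be a four-dimensional Kundt vacuum solution of $f(R)$ gravity with $F\neq0$ and $l(F)\neq0$. If a wave front $\mathcal S$ is diffeomorphic to the 2-sphere, then near each point of $\mathcal S$ the metric is that of Eq.~\eqref{GCBM}, extended across $p=0$ by the coordinate $u$. Moreover, $f\propto|R-3/r_0^2|^{1/2}$ on the corresponding range of $R$.
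\end{corollary}

\begin{proof}
Case \texttt{II} holds near every point. The normalization $\sigma=w^2du$, with $w=l(F)$, fixes $w$ up to a factor depending on $u$. Such a factor is locally constant on $\mathcal S$. Since $\mathcal S$ is simply connected, the local functions $w$ can be rescaled to form a global positive function on it.

This function and the induced metric satisfy the first equation in \eqref{QE}. This is also true in family \texttt{B}, with $k=0$. On a closed surface, every positive solution $w$ of that equation is constant, by a theorem of Case, Shu and Wei \cite{CSW}. So $\mathcal S$ has constant curvature $k$, and $k=1/r_0^2>0$ by the Gauss--Bonnet theorem. This excludes family \texttt{B}. A constant rescaling \eqref{gauge} sets $w=1$. Then $\kappa=k$, and Eq.~\eqref{A} becomes Eq.~\eqref{GCBM}.
\end{proof}

\section{Final Remarks}\label{sec:final}

The square-root Lagrangian of \cite{GCBM} does not depend on staticity, on spherical symmetry or on the dimension. It is forced, up to an additive constant, by a single Kundt congruence along which $R$ varies. The constant $3/r_0^2$ is the value of $(D-1)k$ for $D=4$ and round wave fronts. A non-zero additive constant is possible only for $k=0$, and it makes the solution time dependent. Allowing twist adds exactly one more family, with different Lagrangians.

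None of the three families contains a free function of $u$. In particular, there are no exact gravitational waves of arbitrary profile on the background \eqref{GCBM} that keep its rays geodesic, non-expanding and shear-free. This contrasts with the Nariai background, which carries such waves both in GR and in quadratic gravity \cite{GKPP}.

The classification is local, and we make no claim about the stability or the phenomenology of the theories \eqref{sqrt} and \eqref{Cf}. We have not integrated the degenerate Kundt case, which contains all Kundt Einstein spaces and leads to partial differential equations on the wave fronts. Non-expanding congruences with shear also remain to be studied.

\end{document}
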